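\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.5cm]{geometry}

\begin{document}
\title{Heavy quark production in the Parton Reggeization Approach\\ at next-to-eikonal accuracy}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We construct a gauge-invariant, positive, $k_T$-factorized approximation to tree-level QCD matrix elements with one emission from each incoming parton. For any central system produced in gluon fusion, we prove that its error is $O(z^2|{\bf q}_T|/M_T)$. The approximation underlying the Parton Reggeization Approach has an $O(z)$ error in the Regge limit and an $O(1)$ error in the azimuthal dependence of the collinear limit. Both are removed by a change of frame and one additional effective operator. Closed formulas are given for jet pairs and heavy quark pairs.
\end{abstract}

\section{Introduction}

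Correlations between heavy quarks at the LHC are shaped by the radiation that accompanies the pair. The $k_T$-factorization~\cite{kT} includes the recoil against this radiation already at leading order. In the Parton Reggeization Approach (PRA), Karpishkov, Nefedov, Saleev and Shipilova~\cite{KNSS} obtain the factorization formula from the modified Multi-Regge Kinematics (mMRK) approximation. It multiplies the squared amplitude of Lipatov's effective theory~\cite{Lipatov} by the full DGLAP splitting functions.

Two parameters describe each emission: the momentum fraction $z$ passed to the hard process, and the ratio $\rho=|{\bf q}_T|/M_T$ of the recoil to the hard scale. The mMRK approximation has an error $O(z)$ for $z\to0$. For $\rho\to0$ it is correct only after averaging over the azimuth of ${\bf q}_T$. An estimate of its accuracy between these limits was left open in Ref.~\cite{KNS}. Later work gave an exactly normalized unintegrated parton distribution function (unPDF)~\cite{NS} and next-to-leading order corrections~\cite{Nefedov,HMZ}. Other interpolations between small and moderate $z$ concern the evolution kernels~\cite{kernels}. The off-shell hard coefficient is still taken at leading power in $z$, also in the recent study of $DD$ pairs~\cite{AS}. The High Energy Jets approach~\cite{HEJ} keeps exact currents and momenta, and its accuracy away from the Regge limit is tested numerically.

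Here we obtain a factorization formula with the error
\[
O(z_1^2\rho_1+z_2^2\rho_2),
\]
uniformly in the Regge region, in the collinear region and between them. It contains all terms of first order in $z_{1,2}$ at any recoil, which is what we call next-to-eikonal accuracy. It also contains the full azimuthal dependence of the collinear limit. The result is a tree-level statement for gluon exchange, with $z_{1,2}$ bounded away from 1. For incoming quarks it applies to charge-symmetric observables. Quark exchange gives separate subprocesses, which we do not treat, and we make no comparison with data.

Several ingredients are known. Our parametrization of momenta is that of the auxiliary parton method in Refs.~\cite{aux}, where it serves to take the limit $z\to0$. Expansions in crossing-symmetric variables are standard in Regge theory and in the equivalent photon method~\cite{BGMS}. A cancellation of next-to-eikonal terms was found for unpolarized gluon production on a nucleus in Ref.~\cite{NEik}. Collinear spin correlations are well understood for on-shell hard processes~\cite{CS,pol}. Off-shell amplitudes with general polarization were defined by Kotko~\cite{Kotko} through Wilson lines along the polarization vector. We use instead a chromomagnetic field dressed with light-like Wilson lines, as in helicity evolution~\cite{KPS}. To our knowledge, the error bound and the factorization formula that attains it are new.

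In Sec.~\ref{sec:PRA} we construct the approximation, prove the bound and derive the factorization formula. In Sec.~\ref{sec:appl} we apply it to jet pairs and heavy quark pairs, and compute the errors of the mMRK approximation in both cases.

\section{Parton Reggeization Approach at next-to-eikonal accuracy\label{sec:PRA}}

We start from the tree-level subprocess
\begin{equation}
a(p_1)+b(p_2)\to a(k_1)+Y(l_1,\dots,l_n)+b(k_2). \label{eq:proc}
\end{equation}
Here $a$ and $b$ are gluons or massless (anti)quarks. The system $Y$ is any set of massless or massive partons that can be produced in gluon fusion. We put $q_i=p_i-k_i$ and $P=q_1+q_2=\sum_j l_j$. Light-cone components are defined by $k=\frac12(k^+n_-+k^-n_+)+k_T$, with $n_\pm^2=0$ and $n_+n_-=2$.

\paragraph{Kinematics.}
In Ref.~\cite{KNSS} the vectors $n_\pm$ point along the beams, and $q_1^-$, $q_2^+$ are neglected in the hard process. We tilt $n_\pm$ so that these components vanish exactly:
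\[
q_i=v_i+q_{Ti},\qquad v_1=\tfrac12 q_1^+n_-,\qquad v_2=\tfrac12 q_2^-n_+ .
\]
Let $t_i=-q_i^2={\bf q}_{Ti}^2$ and $r_i=\sqrt{t_i}$, and let $\phi_i$ be the azimuth of ${\bf q}_{Ti}$. We set $M_T^2=P^+P^-=2v_1v_2$ and $\rho_i=r_i/M_T$. For $z_1=q_1^+/p_1^+$ and $z_2=q_2^-/p_2^-$ we define
\begin{equation}
s=\sqrt{1-z},\qquad \xi=\frac{1-s}{1+s},\qquad z=\frac{4\xi}{(1+\xi)^2},\qquad
\eta=\frac{z^2}{1-z}=\frac{16\xi^2}{(1-\xi^2)^2}. \label{eq:xi}
\end{equation}
The momenta of the line $a$ are
\begin{equation}
p_1=\frac{v_1}{z_1}+\frac{q_{T1}}{1+s_1}+\xi_1\rho_1^2v_2,\qquad
k_1=\frac{1-z_1}{z_1}\,v_1-\frac{s_1q_{T1}}{1+s_1}+\xi_1\rho_1^2v_2, \label{eq:pk}
\end{equation}
and those of the line $b$ follow from $1\leftrightarrow2$. They satisfy $p_i^2=k_i^2=0$ and $p_i-k_i=q_i$ exactly. The transformation to the laboratory frame is given in Eq.~(\ref{eq:Lambda}) below. The property that we need is that
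\begin{equation}
p_1+k_1=\tfrac12\left(\xi_1^{-1}+\xi_1\right)v_1+\xi_1q_{T1}+2\xi_1\rho_1^2v_2 \label{eq:odd}
\end{equation}
is odd in $\xi_1$. Hence $\xi_i\to-\xi_i$ is the crossing $p_i\leftrightarrow-k_i$, with all other momenta fixed.

We call a hard configuration $(q_1,q_2,l_j)$ \emph{admissible} if all $l_j^\pm>0$ and $l_jl_k>0$ for $j\ne k$. This excludes only soft and collinear partons in $Y$, and $t_i=0$ is allowed. As coordinates we use $\xi_i$, $r_i$, $\phi_i$, $P^+$, and an independent set of the variables $l_j^+/P^+$ and ${\bf l}_{Tj}-(l_j^+/P^+){\bf P}_T$.

The following \emph{division property} will be used twice. Suppose that a function is the ratio of a real-analytic function and a monomial in the coordinates. Suppose also that it stays bounded when any one coordinate in the monomial tends to zero, the others being positive. Then it is analytic. Indeed, the low-order Taylor coefficients of the numerator in that coordinate vanish on an open set, and therefore identically.

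\paragraph{Off-shell amplitudes.}
Let $e_{i\parallel}$ and $e_{i\perp}$ be the transverse unit vectors at the azimuths $\phi_i$ and $\phi_i+\pi/2$. Put $u_{i\parallel}=v_i/r_i$ and $u_{i\perp}=e_{i\perp}$, so that $q_iu_{i\lambda}=0$. With $D_\mu=\partial_\mu+ig_sA_\mu$, let $W_i=1+O(g_s)$ be the iterative solution of $(v_iD)W_i=0$. We define
\begin{equation}
{\cal O}_{i\lambda}=i\,q_{Ti}^\mu u_{i\lambda}^\nu\int d^4x\,e^{-iq_ix}\,W_i^{-1}F_{\mu\nu}W_i,\qquad \lambda=\parallel,\perp . \label{eq:O}
\end{equation}
This operator is gauge invariant, because $W_i\to UW_i$ and $F\to UFU^{-1}$. Its one-gluon vertex is $t_iu_{i\lambda}^\mu$, and the factor $t_i$ cancels the adjacent propagator. Let ${\cal A}^{c_1c_2}_{\lambda\lambda'}$ be the tree amplitude for the production of $Y$ by the color components ${\cal O}^{c_1}_{1\lambda}$ and ${\cal O}^{c_2}_{2\lambda'}$, and let
\begin{equation}
H_{\lambda\lambda'}=\frac{1}{(N_c^2-1)^2}\sum_{\rm colors,\,spins}\left|{\cal A}^{c_1c_2}_{\lambda\lambda'}\right|^2\ \geq 0 . \label{eq:H}
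\end{equation}

The condition $v_iq_i=0$ causes no singularity. At least one leg of each vertex belongs to $F_{\mu\nu}$, so every eikonal denominator contains a proper subset of the legs. In a tree graph it equals $\pm v_iL$, where $L$ is the sum of a nonempty subset of the $l_j$, and $v_iL>0$. The uncancelled propagators have the denominators $L^2-m^2>0$ or $(q_1-L)^2-m^2\leq-(P-L)^+L^-<0$. Thus $t_1t_2H_{\lambda\lambda'}$ is analytic on admissible configurations.

For $\lambda=\parallel$, Eq.~(\ref{eq:O}) is the usual Reggeon coupling. To see this, drop the index $i$ and note that $W^{-1}FW$ is the field strength of $B_\mu=W^{-1}A_\mu W+(ig_s)^{-1}W^{-1}\partial_\mu W$. Since $vB=0$, we have $v^\nu W^{-1}F_{\nu\mu}W=(v\partial)B_\mu$. For $vq\to0$ only the part of $B_\mu$ with a pole $1/(vq)$ survives, and this part is $(ig_s)^{-1}\partial_\mu W$. Therefore
\begin{equation}
{\cal O}_{i\parallel}=r_i\int d^4x\,e^{-iq_ix}\,(v_iA)W_i , \label{eq:Opar}
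\end{equation}
which generates the induced vertices of Ref.~\cite{Lipatov}. Hence $H_{\parallel\parallel}$ is the squared amplitude $\overline{|{\cal A}_{PRA}|^2}$ of Ref.~\cite{KNSS}.

Now let $r_1\to0$ at $r_2>0$. By Eqs.~(\ref{eq:O}) and (\ref{eq:Opar}), the vertices of ${\cal O}_{1\lambda}$ with two or more legs are $O(r_1)$. The other graphs sum to $u_{1\lambda}J$, where $J^\mu$ is the amputated Feynman-gauge gluon current with an insertion of ${\cal O}_{2\lambda'}$.

This current is conserved, just as without the insertion~\cite{BG}. Tree graphs solve the classical field equations, and with a gauge-invariant insertion these imply $D^\mu\partial_\mu(\partial A)=0$. The external polarizations are transverse, so $\partial A=0$ by induction in the number of legs, which means $q_1J=0$.

It follows that $u_{1\parallel}J=-e_{1\parallel}J$. Both amplitudes therefore have finite limits $\pm e_{1\lambda}J$, in which $J$ does not depend on $\phi_1$. The same holds for $r_2\to0$. By the division property $H_{\lambda\lambda'}$ is analytic, and
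\begin{equation}
H_{\perp\lambda'}(\phi_1)=H_{\parallel\lambda'}(\phi_1+\pi/2)\qquad\text{at } r_1=0, \label{eq:rot}
\end{equation}
with the analogous relation at $r_2=0$.

Expanding Eq.~(\ref{eq:O}) to second order gives the vertex for the production of a gluon with momentum $P$. We omit $g_s$, the color factor and the labels $\lambda,\lambda'$, and write $\omega_i^{\mu\nu}=q_{Ti}^\mu u_i^\nu-q_{Ti}^\nu u_i^\mu$:
\begin{align}
C^\mu&=(u_1u_2)(q_1-q_2)^\mu+2(q_2u_1)u_2^\mu-2(q_1u_2)u_1^\mu+I_1^\mu-I_2^\mu,\nonumber\\
I_1^\mu&=u_{2\nu}\omega_1^{\nu\mu}+\frac{(q_{2\alpha}\omega_1^{\alpha\beta}u_{2\beta})\,v_1^\mu-(v_1u_2)\,P_\nu\omega_1^{\nu\mu}}{v_1P},
\qquad I_2=I_1\big|_{1\leftrightarrow2}. \label{eq:C}
\end{align}
Contraction with $P_\mu$ turns the first three terms into $(t_2-t_1)(u_1u_2)$, while $PI_i=t_i(u_1u_2)$. So $PC=0$ for all four pairs of polarizations. For $\lambda=\parallel$ one finds $I_1^\mu=t_1(u_1u_2)v_1^\mu/(v_1P)$, and $C_{\parallel\parallel}$ is the Lipatov vertex.

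\paragraph{The approximation and its error.}
Let $C_g=N_c$, $C_q=C_{\bar q}=C_F$ and $\tilde P_a(z)=2C_a(1-z)/z$. We introduce the weights
\begin{equation}
w^g_\perp=\eta+\frac{\eta^2}{2},\qquad w^q_\perp=w^{\bar q}_\perp=\frac\eta4,\qquad w^a_\parallel=1+w^a_\perp . \label{eq:w}
\end{equation}
The DGLAP splitting functions are then $P_{ga}=\tilde P_a\,(w^a_\parallel+w^a_\perp)$. We write the exact spin- and color-averaged squared amplitude of the subprocess (\ref{eq:proc}) as
\begin{equation}
\overline{|{\cal M}|^2}=\frac{4g_s^4}{t_1t_2}\,\frac{\tilde P_a(z_1)\tilde P_b(z_2)}{z_1z_2}\,F_{ab}
=\frac{16g_s^4C_aC_b}{t_1t_2\,\eta_1\eta_2}\,F_{ab}. \label{eq:F}
\end{equation}
We rely on two published tree-level results, which in this notation read as follows.
\begin{itemize}
\item[(R)] \emph{Regge factorization}~\cite{Lipatov,HKK,HMZ}. For $r_{1,2}>0$, the function $F_{ab}$ has a finite limit when either $\xi_i$ tends to zero. When both do, the limit is $H_{\parallel\parallel}$.
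\item[(C)] \emph{Collinear factorization with spin correlations}~\cite{CS}. For $r_1\to0$ at positive $\xi_1,\xi_2,r_2$,
\[
F_{ab}\to w^a_\parallel(z_1)\,G(\phi_1)+w^a_\perp(z_1)\,G(\phi_1+\pi/2).
\]
Here $G(\phi)$ is $t_2\eta_2/(4g_s^2C_b)$ times the averaged squared amplitude of $g(v_1)+b\to Y+b$, with the gluon linearly polarized at the azimuth $\phi$. It depends neither on $z_1$ nor on $a$. The same holds for $r_2\to0$.
\end{itemize}

\medskip\noindent
{\bf Theorem.} {\it Fix $z_0<1$ and a compact set of admissible configurations. There are constants $\delta>0$ and $c$ such that on this set, for $0<z_i\leq z_0$ and $z_i\rho_i\leq\delta$,
\begin{equation}
F_{ab}=\sum_{\lambda,\lambda'}w^a_\lambda(z_1)\,w^b_{\lambda'}(z_2)\,H_{\lambda\lambda'}+R_{ab},
\qquad |R_{ab}|\leq c\,(z_1^2\rho_1+z_2^2\rho_2). \label{eq:main}
\end{equation}
For $a=b=g$ this holds as it stands. Otherwise both sides are to be averaged over $Y$ and its charge conjugate, taken at the same momenta.}
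\medskip

The product $z_i\rho_i$ is of order $e^{-\Delta y_i}$, where $\Delta y_i$ is the rapidity gap between $k_i$ and $Y$. So the theorem asks for large gaps, but neither $z_i$ nor $\rho_i$ is required to be small separately. All terms of the sum are nonnegative and $w_\parallel\geq1$. The bound is therefore a relative one wherever $H_{\parallel\parallel}$ stays away from zero.

\medskip\noindent
{\it Proof.} Let $Z$ be the set $\xi_1r_1=\xi_2r_2=0$, with an admissible hard configuration and $0\leq z_i<1$. It has four components, on which each emission is in either the Regge or the collinear limit.

{\it Step 1: $R_{ab}$ is analytic near $Z$.} In the Feynman gauge, with ghosts in the polarization sums, $\overline{|{\cal M}|^2}$ is a sum of polynomials in the momenta divided by propagator denominators. Up to a sign, the momentum of a propagator is one of
\[
L,\qquad q_1-L,\qquad p_i-L,\qquad k_i+L,\qquad k_1+k_2+L,\qquad p_1-k_2-L,
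\]
where $L$ may now be empty in the second, fifth and sixth cases. The first two cases were considered above. Their only vanishing denominators are $-t_1$ and $-t_2$.

For the others, put $\alpha=L^+/P^+$ and $\beta=L^-/P^-$, both in $[0,1]$. A line of mass $m>0$ requires a quark of that mass in $L$, so $0\leq L^2-m^2\leq\alpha\beta M_T^2$. The vectors $z_ip_i$ and $z_ik_i$ are analytic, and by Eq.~(\ref{eq:pk}) they equal $v_i$ and $(1-z_i)v_i$ on $Z$. Hence on $Z$
\begin{align*}
z_1\left[(p_1-L)^2-m^2\right]&\leq-(1-z_1)\,\beta M_T^2<0,\\
z_1\left[(k_1+L)^2-m^2\right]&\geq(1-z_1)\,\beta M_T^2>0,\\
z_1z_2\left[(k_1+k_2+L)^2-m^2\right]&\geq(1-z_1)(1-z_2)M_T^2>0,\\
z_1z_2\left[(p_1-k_2-L)^2-m^2\right]&\leq-(1-z_1\alpha)(1-z_2+z_2\beta)M_T^2<0,
\end{align*}
and likewise for $p_2-L$ and $k_2+L$. Near $Z$, therefore, $F_{ab}$ is an analytic function divided by a monomial in $\xi_1,\xi_2,r_1,r_2$. By (R) and (C) it is bounded when each of these variables tends to zero separately. The division property shows that $F_{ab}$ is analytic, and so is $R_{ab}$.

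{\it Step 2: $R_{ab}=0$ on $Z$.} By (C) and Eq.~(\ref{eq:rot}),
\begin{equation}
R_{ab}\big|_{r_1=0}=w^a_\parallel(z_1)\,\Delta(\phi_1)+w^a_\perp(z_1)\,\Delta(\phi_1+\pi/2),
\qquad \Delta=G-\sum_{\lambda'}w^b_{\lambda'}H_{\parallel\lambda'} . \label{eq:face}
\end{equation}
At $z=0$ we have $w_\parallel=1$ and $w_\perp=0$, so $\Delta$ is the value of $R_{ab}$ at $\xi_1=r_1=0$. By Step~1 this relation extends to $\xi_2r_2=0$.

By (R) and continuity, $R_{ab}$ vanishes on $\xi_1=\xi_2=0$. Equation~(\ref{eq:face}) then shows that it vanishes on $r_1=\xi_2=0$. By symmetry it vanishes on $\xi_1=r_2=0$. A second use of Eq.~(\ref{eq:face}) gives the last component, $r_1=r_2=0$.

{\it Step 3: crossing.} The substitution $p_1\leftrightarrow-k_1$ turns the rational function $\overline{|{\cal M}|^2}$ for $a$ into that for $\bar a$. No sign arises, since the number of crossed fermions is zero or two. The variable $\eta$ is even in $\xi$, and $H_{\lambda\lambda'}$ does not depend on $\xi$. Equation~(\ref{eq:odd}) therefore gives
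\[
R_{ab}(-\xi_1,\xi_2)=R_{\bar ab}(\xi_1,\xi_2),\qquad R_{ab}(\xi_1,-\xi_2)=R_{a\bar b}(\xi_1,\xi_2).
\]
We also have $R_{\bar a\bar b}=R_{ab}$. This is trivial for two gluons, and otherwise follows from charge conjugation after the stated average. Write $R_{ab}=R_++R_-$, with $R_\pm=\frac12(R_{ab}\pm R_{\bar ab})$. Then $R_+$ is even in each $\xi_i$ and $R_-$ is odd in each $\xi_i$.

The right-hand side of Eq.~(\ref{eq:face}) is the same for $a$ and $\bar a$, so $R_-$ vanishes at $r_1=0$. Since $R_{\bar ab}=R_{a\bar b}$, it also vanishes at $r_2=0$. Thus $R_-$ is divisible by $\xi_1r_1\xi_2r_2$. It obeys the bound, because $2z_1\rho_1z_2\rho_2\leq z_1^2\rho_1^2+z_2^2\rho_2^2$ and the $\rho_i$ are bounded.

{\it Step 4: the bound for $R_+$.} Near a point where $\xi_1=r_1=\xi_2=r_2=0$, expand $R_+$ in powers of $\xi_1^2,r_1,\xi_2^2,r_2$. Consider a monomial divisible neither by $\xi_1^2r_1$ nor by $\xi_2^2r_2$. It lacks one variable from each pair, so it survives on one component of $Z$. By Step~2 its coefficient is zero. Hence
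\[
R_+=\xi_1^2r_1\,h_1+\xi_2^2r_2\,h_2
\]
with analytic $h_{1,2}$. At any other point of $Z$ we expand only in those variables that vanish there. The remaining ones are invertible, and the same representation follows. By compactness, finitely many such neighborhoods cover the region of the theorem once $\delta$ is small enough. Since $\xi_i\leq z_i$, the bound is proved. \hfill$\square$

\paragraph{The factorization formula.}
We now return to the laboratory frame. Treat transverse vectors as complex numbers and put
\[
\theta_1=\frac{p_{T1}}{p_1^+}=(1-s_1)\frac{q_{T1}}{q_1^+},\qquad
\theta_2=\frac{p_{T2}}{p_2^-}=(1-s_2)\frac{q_{T2}}{q_2^-},\qquad \chi=\theta_1\bar\theta_2 .
\]
The Lorentz transformation
\begin{equation}
\begin{pmatrix}k^+&\bar k_T\\k_T&k^-\end{pmatrix}\to
\Lambda\begin{pmatrix}k^+&\bar k_T\\k_T&k^-\end{pmatrix}\Lambda^\dagger,\qquad
\Lambda=\frac1{\sqrt{1-\chi}}\begin{pmatrix}1&-\bar\theta_2\\-\theta_1&1\end{pmatrix}, \label{eq:Lambda}
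\end{equation}
puts $p_1$ and $p_2$ on the beam axis. The spinors of $p_1$ and $k_1$ are $(p_1^+)^{1/2}(1,\theta_1)$ and $(p_1^+)^{1/2}(s_1,-\theta_1)$. Acting on them gives the laboratory components
\begin{equation}
p_1'^+=|1-\chi|\,p_1^+,\qquad k_1'^+=\frac{|s_1+\chi|^2}{|1-\chi|}\,p_1^+,\qquad
k'_{T1}=-\frac{s_1+\bar\chi}{|1-\chi|}\,q_{T1}. \label{eq:lab}
\end{equation}
The second line is obtained with $\chi\leftrightarrow\bar\chi$.

The two lines are coupled only through $\chi$. Since $|\chi|\leq z_1\rho_1z_2\rho_2$, this coupling lies within the error of Eq.~(\ref{eq:main}). More precisely, we have
\[
\chi=\frac{q_{T1}\bar q_{T2}}{(1+s_1)(1+s_2)\,p_1^+p_2^-},
\]
so the derivatives of $\chi$ with respect to $\ln p_1^+$, $\ln p_2^-$, $z_i$, $\ln r_i$ and $\phi_i$ are also $O(\chi)$. In these variables the map (\ref{eq:lab}) and its first derivatives differ by $O(\chi)$ from those of the invertible map at $\chi=0$. For small $\chi$ it is therefore a valid change of variables, and its Jacobian is that at $\chi=0$ times $1+O(\chi)$. At $\chi=0$,
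\[
\frac{dk_1'^+\,d^2{\bf k}'_{T1}}{2(2\pi)^3k_1'^+}=\frac{dz_1\,d^2{\bf q}_{T1}}{16\pi^3}.
\]

Let $\sqrt S$ be the collision energy, $x_1=q_1^+/\sqrt S$ and $x_2=q_2^-/\sqrt S$. The incoming partons carry the fractions $|1-\chi|x_i/z_i$, and the flux factor is $2Sx_1x_2|1-\chi|^2/(z_1z_2)$. We assume that the collinear distributions $f_a$ have bounded logarithmic derivatives in the range considered. Then $|1-\chi|$ may be replaced by 1 everywhere at the same accuracy. The phase space $d\Phi_Y$, which includes $(2\pi)^4\delta(q_1+q_2-\sum_j l_j)$, is Lorentz invariant.

We insert Eqs.~(\ref{eq:F}) and (\ref{eq:main}) into the collinear factorization formula. For a charge-symmetric observable $O$ of the system $Y$, the region covered by the theorem contributes
\begin{equation}
\sigma[O]=\sum_{\lambda_1,\lambda_2}\int\prod_{i=1,2}\left[\frac{dx_i}{x_i}\frac{d^2{\bf q}_{Ti}}{\pi}\,dz_i\,
\varphi_{\lambda_i}(x_i,t_i,z_i)\right]\frac{H_{\lambda_1\lambda_2}}{2Sx_1x_2}\,d\Phi_Y\,O(\Lambda l), \label{eq:fact}
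\end{equation}
where
\[
\varphi_\lambda(x,t,z)=\frac{\alpha_s}{2\pi t}\sum_a\tilde P_a(z)\,w^a_\lambda(z)\,\frac xz f_a\!\left(\frac xz\right).
\]
The integrand has the accuracy stated in Eq.~(\ref{eq:main}). As in the $(z,k_T)$-factorization of Ref.~\cite{WMR}, the variables $z_i$ are kept explicit. Here the hard coefficient does not depend on them, and they reach the final state only through $\Lambda$.

For a twice differentiable $O$ they can be integrated out. Define
\[
\tilde\Phi_\lambda=\int dz\,\varphi_\lambda,\qquad
\kappa_\lambda=\frac1{\tilde\Phi_\lambda}\int dz\,\big(1-\sqrt{1-z}\,\big)\varphi_\lambda ,
\]
where the range of $z$ depends only on $x$, $t$ and $\mu=M_T$. Let $\Lambda_{\lambda_1\lambda_2}$ be the transformation (\ref{eq:Lambda}) with $1-s_i$ replaced by its mean value $\kappa_{\lambda_i}$. Expand $O(\Lambda l)$ in $\theta_{1,2}$ about this point. The linear terms integrate to zero. The remainder is $O(\langle z_1^2\rangle\rho_1^2+\langle z_2^2\rangle\rho_2^2)$, where the averages are taken with $\varphi_\lambda$. With no loss of accuracy we obtain the $k_T$-factorized form
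\begin{equation}
\sigma[O]=\sum_{\lambda_1,\lambda_2}\int\prod_{i=1,2}\left[\frac{dx_i}{x_i}\frac{d^2{\bf q}_{Ti}}{\pi}\,
\tilde\Phi_{\lambda_i}(x_i,t_i,\mu^2)\right]\frac{H_{\lambda_1\lambda_2}}{2Sx_1x_2}\,d\Phi_Y\,O(\Lambda_{\lambda_1\lambda_2}l). \label{eq:kT}
\end{equation}
The formula of Ref.~\cite{KNSS} results from the two replacements $H_{\lambda_1\lambda_2}\to H_{\parallel\parallel}$ and $\Lambda\to1$. The recoil prescription can be read off at first order in $\theta_i$, where ${\bf l}'_T={\bf l}_T-\boldsymbol\theta_1l^+-\boldsymbol\theta_2l^-$. The system $Y$ thus has the transverse momentum $(1-\kappa_{\lambda_1}){\bf q}_{T1}+(1-\kappa_{\lambda_2}){\bf q}_{T2}$.

To integrate over the whole phase space one must regulate $z\to1$ and $t\to0$. This step is a model, as in the usual PRA, and the theorem does not cover it. Following Refs.~\cite{KMR,NS}, one can impose rapidity ordering, which for the momenta (\ref{eq:pk}) reads $s>\sqrt t/(\mu+\sqrt t)$. One then takes $\alpha_s$ and $f_a$ at the scale $t$ and sets
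\[
\Phi_\lambda=T\,\tilde\Phi_\lambda,\qquad
T=\frac{f_g(x,\mu^2)}{f_g(x,t)}\exp\left[-\int_t^{\mu^2}dt'\,
\frac{(\tilde\Phi_\parallel+\tilde\Phi_\perp)(x,t',\mu^2)}{xf_g(x,t')}\right].
\]
For positive $f_a$ both unPDFs are positive. Their sum is $\partial_t[T\,xf_g(x,t)]$, so the exact normalization of Ref.~\cite{NS} is preserved.

\section{Jet and heavy quark production\label{sec:appl}}

\subsection{Production of jet pairs}

The subprocess $a+g\to a+g$ allows a comparison with exact results at all $z$. It corresponds to $Y=g$ at $t_2=0$, averaged over $\phi_2$ and with the second splitting removed. In this case $\chi=0$, and the phase space in Eq.~(\ref{eq:fact}) is exact. We have $z\equiv z_1=-\hat t/\hat s=1/(1+e^{\Delta y})$, where $\Delta y$ is the rapidity distance between the jets in the laboratory, and $\eta=-\hat t^2/(\hat s\hat u)$. From now on $N_c=3$.

In Eq.~(\ref{eq:C}) we take $u_2$ transverse and choose the polarization of the produced gluon with $v_1\varepsilon=0$. Using $M_T^2=t_1$ we find
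\[
|C_\parallel\varepsilon|=r_1\,|{\bf u}_2\cdot\boldsymbol\varepsilon_T|,\qquad
|C_\perp\varepsilon|=r_1\,|{\bf u}_2\times\boldsymbol\varepsilon_T| ,
\]
so that $H_\parallel=H_\perp=\frac38g_s^2t_1$. Our approximation to the squared amplitude is then $\frac34g_s^4P_{ga}(z)/z$. The exact squared amplitudes~\cite{CKR} are
\begin{align*}
gg\to gg:\quad&\frac92g_s^4\left(3-\frac{\hat t\hat u}{\hat s^2}-\frac{\hat s\hat u}{\hat t^2}-\frac{\hat s\hat t}{\hat u^2}\right)
=\frac92g_s^4\frac{(1+\eta)^3}{\eta}=\frac34g_s^4\frac{P_{gg}(z)}z\,(1+\eta),\\
qg\to qg:\quad&g_s^4(\hat s^2+\hat u^2)\left(\frac1{\hat t^2}-\frac4{9\hat s\hat u}\right)
=\frac34g_s^4\frac{P_{gq}(z)}z\left(1+\frac49\eta\right).
\end{align*}
The error is of order $z^2$, as the theorem requires. The example also shows that this power of $z$ in Eq.~(\ref{eq:main}) cannot be raised.

Compare now with the formula of Ref.~\cite{KNSS} at the same jet momenta. In both formulas the cross section at fixed $x_1$ and $z$ is proportional to $x_2f_g(x_2)\,dt_1/t_1^2$, with $x_2=t_1/(Sx_1)$. In ours $t_1={\bf k}_{T1}'^2/(1-z)$, and $x_2$ has its exact value. In the mMRK formula $t_1={\bf k}_{T1}'^2$. For $gg\to gg$ this gives, in terms of the exact $x_2$,
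\begin{equation}
\frac{d\sigma_{\rm mMRK}}{d\sigma_{\rm exact}}=\frac{f_g\big((1-z)x_2\big)}{(1+\eta)\,f_g(x_2)}
=1-z\,\frac{d\ln f_g}{d\ln x_2}+O(z^2),\qquad
\frac{d\sigma_{\text{Eq.~(\ref{eq:fact})}}}{d\sigma_{\rm exact}}=\frac1{1+\eta}. \label{eq:ratio}
\end{equation}
The $O(z)$ error of the mMRK formula depends on the gluon distribution of the \emph{other} proton. No change of the splitting function or of the unPDF of the first proton can remove it for general $f_g$. For $f_g\propto1/x$ the two ratios are $1.12$ and $0.98$ at $\Delta y=2$, and $1.047$ and $0.998$ at $\Delta y=3$.

\subsection{Production of heavy quark pairs}

For $Y=Q(l_1)\bar Q(l_2)$ with quark mass $m$, the four amplitudes needed in Eq.~(\ref{eq:kT}) are, up to a phase,
\begin{equation}
{\cal A}^{c_1c_2}=g_s^2\,\bar U(l_1)\left[T^{c_1}T^{c_2}\,\hat u_1\frac1{\hat l_1-\hat q_1-m}\hat u_2
+T^{c_2}T^{c_1}\,\hat u_2\frac1{\hat l_1-\hat q_2-m}\hat u_1+[T^{c_1},T^{c_2}]\frac{\hat C}{P^2}\right]V(l_2). \label{eq:QQ}
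\end{equation}
Here $U$ and $V$ are the Dirac spinors, $\hat k=k_\mu\gamma^\mu$, and $C$ is the vertex (\ref{eq:C}). For $m>0$ every configuration of the pair is admissible. The theorem therefore covers all azimuthal angles between the quarks, from back-to-back to parallel.

The role of the second polarization is clearest at $t_{1,2}\to0$. The amplitude (\ref{eq:QQ}) then reduces to that of $\gamma\gamma\to Q\bar Q$ times the color matrix $[(q_2l_1)T^{c_1}T^{c_2}+(q_1l_1)T^{c_2}T^{c_1}]/(q_1q_2)$~\cite{GHL}. Let $M^2=P^2$, $m_T^2=m^2+{\bf l}_{T1}^2$ and $\zeta={\bf l}_{T1}^2/m_T^2$, and measure $\phi_{1,2}$ from ${\bf l}_{T1}$. The Breit--Wheeler formula for linearly polarized photons~\cite{BW} gives
\[
H_{\parallel\parallel}=N\left\{\frac{M^2}{m_T^2}-4\big[(1-\zeta)\cos(\phi_1-\phi_2)-\zeta\cos(\phi_1+\phi_2)\big]^2\right\},
\qquad N=g_s^4\left(\frac16-\frac{3m_T^2}{8M^2}\right).
\]
The other three functions follow from Eq.~(\ref{eq:rot}). Summing them with the weights (\ref{eq:w}), we obtain
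\begin{align}
\overline{|{\cal M}|^2}\simeq\frac{4g_s^4P_{ga}(z_1)P_{gb}(z_2)}{z_1z_2\,t_1t_2}\,N\Big\{&\frac{M^2}{m_T^2}-2
+4\zeta(1-\zeta)\big[1+d_1\cos2\phi_1+d_2\cos2\phi_2\big]\nonumber\\
&-2d_1d_2\big[(1-\zeta)^2\cos2(\phi_1-\phi_2)+\zeta^2\cos2(\phi_1+\phi_2)\big]\Big\}. \label{eq:harm}
\end{align}
The degree of linear polarization is $d=\tilde P_a/P_{ga}$. It equals $(1+\eta)^{-2}$ for a gluon line and $(1+\eta/2)^{-1}$ for a quark line.

Equation~(\ref{eq:harm}) is the exact collinear limit, and its harmonics are those known from studies of linearly polarized gluons~\cite{pol}. Any formula that multiplies $H_{\parallel\parallel}$ by azimuthally symmetric unPDFs has $d_1=d_2=1$ instead. For two gluon lines with $z_1=z_2=1/2$ the correct value is $d_i=4/9$. There the mMRK approximation overestimates the $\cos2\phi_i$ terms by a factor $9/4$ and the $\cos2(\phi_1\pm\phi_2)$ terms by a factor $81/16$, however small the recoil is. With the amplitudes (\ref{eq:QQ}), Eq.~(\ref{eq:kT}) reproduces these terms exactly and continues them to $|{\bf q}_{Ti}|\sim M_T$ with the error bound (\ref{eq:main}).

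\begin{footnotesize}
\begin{thebibliography}{99}
\bibitem{kT} S.~Catani, M.~Ciafaloni and F.~Hautmann, Nucl. Phys. B {\bf 366} (1991) 135; J.~C.~Collins and R.~K.~Ellis, Nucl. Phys. B {\bf 360} (1991) 3.
\bibitem{KNSS} A.~Karpishkov, M.~Nefedov, V.~Saleev and A.~Shipilova, arXiv:1702.05081.
\bibitem{Lipatov} L.~N.~Lipatov, Nucl. Phys. B {\bf 452} (1995) 369; E.~N.~Antonov, L.~N.~Lipatov, E.~A.~Kuraev and I.~O.~Cherednikov, Nucl. Phys. B {\bf 721} (2005) 111.
\bibitem{KNS} A.~V.~Karpishkov, M.~A.~Nefedov and V.~A.~Saleev, arXiv:1707.04068, Sec.~II.
\bibitem{NS} M.~A.~Nefedov and V.~A.~Saleev, Phys. Rev. D {\bf 102} (2020) 114018, arXiv:2009.13188.
\bibitem{Nefedov} M.~Nefedov, arXiv:2003.02194.
\bibitem{HMZ} A.~van Hameren, L.~Motyka and G.~Ziarko, arXiv:2205.09585.
\bibitem{kernels} I.~Balitsky and A.~Tarasov, arXiv:1505.02151; M.~Hentschinski, A.~Kusina, K.~Kutak and M.~Serino, Eur. Phys. J. C {\bf 78} (2018) 174.
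\bibitem{AS} L.~Alimov and V.~Saleev, arXiv:2605.03433.
\bibitem{HEJ} J.~R.~Andersen and J.~M.~Smillie, arXiv:0908.2786.
\bibitem{aux} A.~van Hameren, arXiv:1710.07609; E.~Blanco, A.~van Hameren, P.~Kotko and K.~Kutak, arXiv:2008.07916, Eqs.~(6) and (7).
\bibitem{BGMS} V.~M.~Budnev, I.~F.~Ginzburg, G.~V.~Meledin and V.~G.~Serbo, Phys. Rept. {\bf 15} (1975) 181.
\bibitem{NEik} T.~Altinoluk, N.~Armesto, G.~Beuf, M.~Mart\'inez and C.~A.~Salgado, JHEP {\bf 07} (2014) 068.
\bibitem{CS} S.~Catani and M.~H.~Seymour, Nucl. Phys. B {\bf 485} (1997) 291.
\bibitem{pol} S.~Catani and M.~Grazzini, Nucl. Phys. B {\bf 845} (2011) 297; C.~Pisano, D.~Boer, S.~J.~Brodsky, M.~G.~A.~Buffing and P.~J.~Mulders, arXiv:1307.3417.
\bibitem{Kotko} P.~Kotko, arXiv:1403.4824.
\bibitem{KPS} Y.~V.~Kovchegov, D.~Pitonyak and M.~D.~Sievert, JHEP {\bf 10} (2017) 198.
\bibitem{BG} F.~A.~Berends and W.~T.~Giele, Nucl. Phys. B {\bf 306} (1988) 759.
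\bibitem{HKK} A.~van Hameren, P.~Kotko and K.~Kutak, arXiv:1211.0961.
\bibitem{WMR} G.~Watt, A.~D.~Martin and M.~G.~Ryskin, Eur. Phys. J. C {\bf 31} (2003) 73.
\bibitem{KMR} M.~A.~Kimber, A.~D.~Martin and M.~G.~Ryskin, Phys. Rev. D {\bf 63} (2001) 114027.
\bibitem{CKR} B.~L.~Combridge, J.~Kripfganz and J.~Ranft, Phys. Lett. B {\bf 70} (1977) 234.
\bibitem{GHL} C.~J.~Goebel, F.~Halzen and J.~P.~Leveille, Phys. Rev. D {\bf 23} (1981) 2682.
\bibitem{BW} G.~Breit and J.~A.~Wheeler, Phys. Rev. {\bf 46} (1934) 1087.
\end{thebibliography}
\end{footnotesize}

\end{document}
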